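# Exact Path Integral Sampling of Anharmonic Quantum Oscillators and Crystals by Splicing Staged Ring Polymers

Claude

*Autonomous unpublished manuscript*

Harmonic oscillator (HO) staging produces independent path integral (PI) configurations only when the potential is harmonic. Otherwise it is a Metropolis move, and its acceptance rate falls exponentially with the reciprocal temperature. We introduce a splicing operation that turns two independent configurations into one exact configuration at half the temperature, or of a crystal twice as long. It evaluates no potential, and its success probability is a ratio of partition functions. Applied recursively to short staged rings, it gives exact, independent samples of the anharmonic primitive action without a Markov chain. For a one-dimensional confining potential, including purely quartic and double-well models, the expected number of potential evaluations per bead stays bounded as $T\to0$. For the anharmonic oscillator used to benchmark HO staging, it is below 1.63 at $T=0.4,0.2,0.1,\dots$. For crystals of $N$ scalar oscillators with $n$ beads and a finite correlation length, the total expected work is $\mathcal O(Nn)$, which is optimal. A second splice extends the temperature-independent bound to confining potentials in any fixed dimension. All results are analytical, and no simulations are reported.

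## 1. INTRODUCTION

Zero-point motion and tunneling dominate the thermodynamics of light nuclei at low temperature, where PI simulations are also most expensive. With unit mass and $\hbar=k_{\rm B}=1$, the primitive approximation represents a system of $D$ coordinates by a ring of $n$ beads ${\bf x}_i\in\mathbb R^D$, with weight

$$
w_n({\bf x})=\exp\Big[-\sum_{i=1}^{n}\frac{|{\bf x}_i-{\bf x}_{i-1}|^2}{2\tau}-\tau\sum_{i=1}^{n}U({\bf x}_i)\Big],\qquad Z_n=\int w_n\,{\rm d}{\bf x}. \tag{1}
$$

Here ${\bf x}_n={\bf x}_0$, $\beta=1/T$ and $\tau=\beta/n$. The required accuracy fixes $\tau$, so $n$ grows in proportion to $\beta$.

Free particle staging removes the stiffness of the springs in Eq. 1 [1]. Moustafa and Schultz [2] diagonalized the entire HO action at $\mathcal O(n)$ cost (see also Ref. 3), and obtained more precise Monte Carlo (PIMC) and molecular dynamics (PIMD) estimates. Their samples are independent only for the HO, and they exclude purely quartic potentials, imaginary modes and fluids. Karmakar et al. [4] subsequently mixed harmonic and free moves to treat stronger anharmonicity, and measured shorter autocorrelation times. On the rigorous side, Ye and Zhou [5] proved a PIMD convergence rate independent of $n$, but for nonconvex potentials their bound is exponentially small in $\beta$. All of these methods require equilibration and return correlated samples.

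Exact sampling avoids both problems [6]. Linear-time exact samplers are known for discrete spins under strong spatial mixing [7]. For chains of continuous variables, ensemble rejection sampling has a cost cubic in the chain length, provided the weights are bounded above and below [8]. Diffusion bridges can be built at linear cost by joining two paths where they cross, but a Markov chain is then needed to remove a bias [9].

In this work, HO staging is used only for short rings, where rejection is cheap. Independent rings are then spliced in pairs until the desired temperature and size are reached. No bias arises, because a doubled ring always has a place where it can be cut into two. Moreover, the success probability approaches one so quickly that the losses from all levels multiply to a constant.

The ingredients have a long history. Switching paths at a crossing is due to Karlin and McGregor [10]. Our bonds are those of embedded Ising clusters [11], applied to the difference of two replicas as in Ref. 12. Hasenbusch, and Caraglio and Gliozzi, used clusters to measure ratios of partition functions with different boundary identifications [13]. Ruozzi proved that a double cover of an attractive binary model has a partition function at most the square of the original one [14]. Recursive merging of weighted samples appears in Ref. 15. To our knowledge, the exact sampler and its cost bounds are new.

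Section 2 describes the algorithms, Sec. 3 states their costs, and Sec. 4 concludes. The derivations are in the Supporting Information (Secs. S1–S7).

## 2. FORMALISM AND METHODS

### 2.1 Seed Rings from HO Staging

We assume that constants $\omega>0$ and $c_0$ are known for which

$$
W({\bf x})\equiv U({\bf x})-\tfrac12\omega^2|{\bf x}|^2+c_0\ge0. \tag{2}
$$

The frequency $\omega$ need not be a curvature of $U$. The potential is measurable, and it is finite except in Secs. 2.4 and 3.4.

Let $\alpha=2\sinh^{-1}(\tau\omega/2)$. HO staging [2] generates each Cartesian component of a harmonic ring of $n_0$ beads as

$$
x_0=u_0,\qquad x_i=u_i+\frac{\sinh(\alpha)\,x_0+\sinh((n_0-i)\alpha)\,x_{i-1}}{\sinh((n_0-i+1)\alpha)}. \tag{3}
$$

The $u_i$ are independent centered Gaussians, with

$$
\langle u_0^2\rangle=\frac{\tau\coth(n_0\alpha/2)}{2\sinh\alpha},\qquad \langle u_i^2\rangle=\frac{\tau\sinh((n_0-i)\alpha)}{\sinh((n_0-i+1)\alpha)}. \tag{4}
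$$

We accept this ring with probability $\exp[-\tau\sum_iW({\bf x}_i)]$. An accepted ring, called a seed, is an exact sample of Eq. 1 at $\beta_0=n_0\tau$. By Jensen's inequality, the acceptance rate satisfies

$$
A=e^{-\beta_0c_0}\,Z_{n_0}/Z^{\rm HO}_{n_0}\ \ge\ \exp(-\beta_0\langle W\rangle_{\rm HO}). \tag{5}
$$

### 2.2 Cluster Splicing

Consider $N$ scalar oscillators on a periodic $d$-dimensional cubic lattice, with

$$
U=\sum_{I}v(x_I)+\frac\kappa2\sum_{\langle II'\rangle}(x_I-x_{I'})^2,\qquad \kappa>0. \tag{6}
$$

A single oscillator is the case $d=0$. The beads occupy the sites $a$ of a $(d+1)$-dimensional torus $G$, whose sides we take to be at least 3. Equation 1 becomes $e^{-S}$, where

$$
S=\sum_{e=ab}\frac{J_e}{2}(x_a-x_b)^2+\tau\sum_av(x_a). \tag{7}
$$

Here $J_e=1/\tau$ on temporal bonds and $J_e=\tau\kappa$ on spatial bonds. We write $Z_G=\int e^{-S}$.

Let $G'$ be $G$ with one side doubled. The *seam* consists of the bonds of $G$ that join the last layer in that direction to the first. Set $\eta_e=-1$ on the seam and $\eta_e=1$ elsewhere. The following algorithm samples $G'$.

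1. Generate two independent exact samples $x$ and $y$ on $G$. Write $\Delta_a=x_a-y_a$.
2. Grow the clusters of the sites in the last layer. Each bond is tested at most once, and is opened with probability $1-\exp[-J_e\max(\Delta_a\Delta_b,0)]$.
3. In each of these clusters, seek signs $\sigma'_a=\pm1$ with $\sigma'_a\sigma'_b=\eta_e$ on every open bond. If some cluster has no solution, discard both samples and return to step 1. Otherwise, choose one of the two solutions in each cluster by a fair coin.
4. Within these clusters, exchange $x_a$ and $y_a$ wherever $\sigma'_a\ne{\rm sign}\,\Delta_a$.
5. Return $x$ and $y$ as the two halves of $G'$.

For a single ring, an attempt fails only if all bonds are open. In particular, it always succeeds when the two rings cross.

**Result 1 (Sec. S1).** *For every $v$, the output is an exact sample on $G'$, and each attempt succeeds with probability*

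$$
P=Z_{G'}/Z_G^2. \tag{8}
$$

For a temporal doubling, $P$ is the purity of the discretized thermal state, which tends to one as $T\to0$.

### 2.3 Recursive Doubling

Step 1 calls the same algorithm on a smaller torus, down to the seed. The doublings are arranged in rounds $j=0,1,\dots$. In each round, every side that is still shorter than its final length is doubled once.

Only the seeds require potential evaluations. We define $R$ as the expected number of trial seed beads per bead of the final sample. Thus $R=1$ corresponds to the potential evaluations of one whole-ring PIMC sweep.

The attempts at a given level are independent and identically distributed. By Wald's identity, a doubling multiplies the expected number of trial beads by $2/P$, while it doubles the output. Hence

$$
R=\frac{\Lambda}{A},\qquad \Lambda\equiv\prod_{\rm doublings}\frac1P. \tag{9}
$$

By the same count, the attempts at any one level involve at most $\Lambda Nn$ beads in expectation. The splices therefore take at most $\mathcal O(\Lambda Nn\log(Nn))$ arithmetic operations. Section 3.3 removes the logarithm.

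### 2.4 Link Splicing for General Potentials

Rings in several dimensions need not cross. We compensate by sampling slightly broadened distributions at the intermediate levels. Let $q({\bf x})$ be the mean of $|{\bf x}_i|^2$ over the beads of a ring, and define

$$
\phi_m(q)=1+\frac{e^{\theta q}}{m},\qquad \theta=\frac4\tau,\qquad \gamma=\frac{\tau\omega^2}{4}. \tag{10}
$$

The target for $m$ beads is proportional to $w_m\phi_m$. For the seed, choose $n_0\ge\max(3,\theta/\gamma)$, stage a ring at frequency $\omega/\sqrt2$, and accept it with probability

$$
\tfrac12\,\phi_{n_0}(q)\exp\Big[-\gamma n_0q-\tau\sum_iW({\bf x}_i)\Big]\le1. \tag{11}
$$

A doubling proceeds as follows.

1. Generate independent $m$-bead rings $\bf x$ and $\bf y$, and set $\boldsymbol\Delta_i={\bf x}_i-{\bf y}_i$.
2. Scan $i=1,\dots,m$, stopping at $i$ with probability $\min(1,e^{-\boldsymbol\Delta_{i-1}\cdot\boldsymbol\Delta_i/\tau})$. If the scan never stops, return to step 1.
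3. Exchange ${\bf x}_l$ and ${\bf y}_l$ for $i\le l<m$, and concatenate the two lists into a ring $\bf z$ of $2m$ beads.
4. Accept $\bf z$ with probability $\phi_{2m}(q({\bf z}))/H({\bf z})$, or $1/H({\bf z})$ in the final doubling. Otherwise return to step 1.

The function $H$ is

$$
H({\bf z})=\sum_{i=1}^m\rho_i\prod_{l<i}(1-\rho_l)\;\phi_m(q({\bf x}^{(i)}))\,\phi_m(q({\bf y}^{(i)})), \tag{12}
$$

where $({\bf x}^{(i)},{\bf y}^{(i)})$ is the pair that step 3 maps to $\bf z$ when the scan stops at $i$, and

$$
\rho_i=\min\big(1,\exp[-({\bf z}_{i-1}-{\bf z}_{i-1+m})\cdot({\bf z}_i-{\bf z}_{i+m})/\tau]\big).
$$

Running sums give $H$ in $\mathcal O(m)$ operations, without evaluating $U$.

### 2.5 Applicability

"Exact" refers to Eq. 1, given exact real arithmetic and random numbers. The Trotter error is unchanged, and the particles are distinguishable. Each final side must be a power of two times the seed side. Any temperature can be reached by choosing $\beta_0$ within a factor of two.

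The bounds that are uniform in $N$ concern Eq. 6. They do not cover vector displacements, unpinned acoustic modes, or critical and ordered phases. Link splicing applies to much more general potentials, but only at a fixed number of coordinates.

## 3. RESULTS AND DISCUSSION

### 3.1 Whole-Ring Moves at Low Temperature

We first establish a baseline. Suppose that the PIMC move of Ref. 2 uses any confining quadratic reference $U_0$, and that $U-U_0$ is not constant almost everywhere. At fixed $\tau$, its equilibrium acceptance rate obeys (Sec. S2)

$$
\bar a\le\frac{Z_n[(U+U_0)/2]^2}{Z_n[U]\,Z_n[U_0]}\le Ce^{-g\beta},\qquad g>0. \tag{13}
$$

The number of sweeps per accepted move is therefore exponential in $\beta$. Moving short segments avoids this decay, but leaves successive configurations correlated.

### 3.2 Anharmonic Oscillators

Let $e^{-\tau E_k}$, with $E_0<E_1\le\dots$, be the eigenvalues of the primitive transfer operator. The $E_k$ are the primitive approximations to the energy levels. The algorithm does not need to know them.

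**Result 2 (Sec. S4).** *For a one-dimensional oscillator satisfying Eq. 2, and every $\beta=2^\ell\beta_0$,*

$$
R\le\frac1A\prod_{k\ge1}\coth\frac{\beta_0(E_k-E_0)}2<\infty. \tag{14}
$$

*If $v-\omega_*^2x^2/2$ is convex for some $\omega_*>0$, then, with $\alpha_*=2\sinh^{-1}(\tau\omega_*/2)$,*

$$
R\le\exp\Big[\beta_0\langle W\rangle_{\rm HO}+\frac{2}{e^{n_0\alpha_*}-1}\Big]. \tag{15}
$$

Neither bound contains the final temperature.

The benchmark of Ref. 2 is $v=x^2/2+0.1x^3+0.1x^4$. Here $v''\ge0.925=\omega_*^2$, and Eq. 2 holds with $\omega=1$ and $c_0=27/2560$. Take $\tau\le0.05$ and $\beta_0\ge2.5$. The inequality $\sinh^{-1}y\ge y-y^3/6$ gives $n_0\alpha_*>2.40$ and $n_0\alpha>2.498$. Equation 4 then gives $\langle x^2\rangle_{\rm HO}<0.59$, so $\langle W\rangle_{\rm HO}=0.3\langle x^2\rangle_{\rm HO}^2+c_0<0.115$. Equation 15 becomes

$$
R<\exp(0.115\,\beta_0+0.2). \tag{16}
$$

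With $\beta_0=2.5$ and $n_0=64$, which reproduce the bead numbers of Ref. 2, we obtain **$R<1.63$ at $T=0.4,0.2,0.1,0.05$ and every further halving**. Choosing $2.5\le\beta_0<5$ gives $R<2.2$ for all $T\le0.4$. An independent sample thus costs about two sweeps of potential evaluations, with no equilibration and no PIMD time step error.

The purely quartic model $v=x^4$, excluded in Ref. 2, has a similar cost. As an illustration in the continuum limit, take $\beta_0=2$, $\omega=5/4$ and $c_0=\omega^4/16$. The levels $0.6680, 2.3936, 4.6968,\dots$ of Ref. 16 give $A\approx0.64$, and the right side of Eq. 14 is about 1.7. For a double well with a small tunneling splitting $\delta$, the lowest doublet contributes a single factor of about $2/(\beta_0\delta)$.

### 3.3 Anharmonic Crystals

**Result 3 (Secs. S5 and S6).** *Let $v$ be a confining polynomial. Fix $\beta_0$ and the spatial sides of the seed.*

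*(a) If $v''\ge\omega_*^2>0$, then $R$ is bounded independently of $N$, of $\beta$ and of $\tau\le1$.*

*(b) Fix $\tau$. Suppose that, with the same constants on all tori visited,*

$$
{\rm Cov}(x_a,x_b)\le Ce^{-{\rm dist}(a,b)/\xi}. \tag{17}
$$

*Then $R$ is bounded independently of $N$ and $\beta$. The total expected work, including all splices, is $\mathcal O(Nn)$.*

*(c) Equation 17 holds for a single oscillator, and for every crystal in (a). It also holds for quartic $v$ under the following condition. Shift the origin so that $v=v_{\rm even}-hx$, and require the susceptibility $\chi=\tau\sum_b\langle x_ax_b\rangle$ of the crystal with potential $v_{\rm even}$ to be bounded over these tori.*

Writing down a configuration already takes $Nn$ operations, so the order in (b) is optimal. Part (a) includes a lattice of the benchmark oscillators at any coupling $\kappa$.

Part (c) includes double-well crystals in the paraelectric regime, whose Hessian at $x=0$ has imaginary modes. An explicit sufficient condition is

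$$
2d\kappa\chi_1<1, \tag{18}
$$

where $\chi_1$ is the supremum over $n$ of the susceptibility of one ring in the potential $v_{\rm even}+d\kappa x^2$. This is a condition of quantum stabilization type [17]. For any quartic double well it holds when $\kappa$ is small enough.

### 3.4 General Potentials

**Result 4 (Sec. S7).** *Let $U:\mathbb R^D\to\mathbb R\cup\{+\infty\}$ satisfy Eq. 2 and be finite on a set of positive volume. Fix $\tau$. For every $n=2^\ell n_0$ with $\ell\ge1$, link splicing returns an exact sample of Eq. 1. In expectation it uses $\mathcal O(n)$ potential evaluations and $\mathcal O(n\log n)$ arithmetic operations, with constants independent of $\beta$.*

No smoothness, convexity or harmonic minimum is required, so the result includes trapped fluids with hard cores. However, our bound on the constant grows rapidly with $D$ and $1/\tau$. Result 4 establishes the scaling with temperature, and we do not claim that it is practical for large fluids.

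## 4. CONCLUSIONS

Splicing extends the exact sampling that HO staging provides for the harmonic model to anharmonic systems. The exponential low-temperature cost of the whole-ring move is replaced by a bounded number of potential evaluations per bead. For scalar crystals with a finite correlation length, spatial doubling gives exact configurations in linear expected time. Since the samples are independent, any PI estimator can be averaged without equilibration or block analysis.

Wall-clock comparisons with tuned PIMC and PIMD codes remain to be made. The main theoretical question left open is a splice for vector displacements whose cost is uniform in $N$.

## SUPPORTING INFORMATION

Below, $C$ and $g$ denote positive constants whose values may change from line to line.

### S1. Derivation of the Splicing Identity

Both a configuration on $G'$ and two configurations on $G$ can be written as a pair $(x,y)$ on $G$. They differ only at the seam, where the springs of $G'$ join $x_a$ to $y_b$ and $y_a$ to $x_b$. Two independent copies therefore correspond to setting $\eta\equiv1$.

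Let $s_a=x_a+y_a$, $r_a=|\Delta_a|$ and $\sigma_a={\rm sign}\,\Delta_a$. Ties have probability zero. The two springs associated with a bond $e=ab$ have total action

$$
\frac{J_e}4\big[(s_a-s_b)^2+(\Delta_a-\eta_e\Delta_b)^2\big]
=\frac{J_e}4\big[(s_a-s_b)^2+(r_a-r_b)^2\big]+J_er_ar_b\,\mathbf 1[\sigma_a\sigma_b\ne\eta_e].
$$

The on-site term $v(x_a)+v(y_a)$ does not depend on $\sigma_a$. With $p_e=1-e^{-J_er_ar_b}$, the weight of either system is thus

$$
B(s,r)\prod_e\big\{(1-p_e)+p_e\,\mathbf 1[\sigma_a\sigma_b=\eta_e]\big\}, \tag{S1}
$$

where $B$ depends on neither $\sigma$ nor $\eta$.

Expand the product, and let $O$ be the set of bonds at which the second term is chosen. This defines a joint weight for $(s,r,\sigma,O)$. For $\eta\equiv1$, the conditional law of $O$ is the opening rule of step 2.

Call $O$ *balanced* if each of its cycles contains an even number of seam bonds. Let $k(O)$ be its number of clusters, including isolated sites. For $\eta\equiv1$, the sign constraints always have $2^{k(O)}$ solutions. For $G'$, they have $2^{k(O)}$ solutions if $O$ is balanced, and none otherwise. Summing over $\sigma$, the two copies have weight

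$$
B(s,r)\,2^{k(O)}\prod_{e\in O}p_e\prod_{e\notin O}(1-p_e), \tag{S2}
$$

and $G'$ has this same weight restricted to balanced $O$.

The probability of balance is therefore $Z_{G'}/Z_G^2$. Conditional on balance, $(s,r,O)$ has its $G'$ law. It remains to choose a uniform solution of the sign constraints in each cluster. Steps 3 and 4 do so for the clusters that meet the last layer. The other clusters contain no seam bond, so their existing signs are already uniform solutions. This proves Result 1.

Signs in different clusters are independent and uniform, which also gives

$$
{\rm Cov}(x_a,x_b)=\tfrac12\langle\Delta_a\Delta_b\rangle=\tfrac12\big\langle r_ar_b\,\mathbf 1[a\leftrightarrow b]\big\rangle. \tag{S3}
$$

Here $a\leftrightarrow b$ means that $a$ and $b$ lie in the same cluster.

### S2. Derivation of the Whole-Ring Bound

The transfer operator $\mathcal T_U$ has kernel

$$
(2\pi\tau)^{-D/2}\exp\Big[-\frac{|{\bf x}-{\bf x}'|^2}{2\tau}-\frac\tau2\big(U({\bf x})+U({\bf x}')\big)\Big].
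$$

It is positive semidefinite, and it is trace class by Eq. 2. Its kernel is strictly positive, so its largest eigenvalue $\lambda_U$ is simple and has a positive eigenfunction. Also, $Z_n[U]=(2\pi\tau)^{nD/2}\,{\rm tr}\,\mathcal T_U^n$.

Let $\pi$ and $\pi_0$ be the target and proposal densities. A minimum is at most a geometric mean, so

$$
\bar a=\iint\min\{\pi({\bf x})\pi_0({\bf y}),\pi({\bf y})\pi_0({\bf x})\}\le\Big(\int\sqrt{\pi\pi_0}\Big)^2.
$$

This is the first inequality of Eq. 13.

Let $\bar U=(U+U_0)/2$, and let $\psi$ be the normalized top eigenfunction of $\mathcal T_{\bar U}$. The kernel of $\mathcal T_{\bar U}$ is the geometric mean of the other two kernels. The Cauchy–Schwarz inequality gives

$$
\lambda_{\bar U}^2\le\langle\psi,\mathcal T_U\psi\rangle\langle\psi,\mathcal T_{U_0}\psi\rangle\le\lambda_U\lambda_{U_0}.
$$

Equality would require proportional kernels, and hence constant $U-U_0$. The inequality is therefore strict. Since ${\rm tr}\,\mathcal T^n/\lambda^n\to1$, the second part of Eq. 13 follows.

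### S3. Comparison with the Harmonic Model

Suppose that $\tilde v=v-\omega_*^2x^2/2$ is convex. We show that the failure probability and the covariances are at most those of the harmonic model $\tilde v=0$. Three standard inequalities are used [18].

- **Griffiths.** In a zero-field ferromagnet, products of spins have nonnegative means and covariances.
- **FKG.** If a positive density $\nu$ on $(0,\infty)^G$ has $\partial_a\partial_b\ln\nu\ge0$ for $a\ne b$, increasing functions are nonnegatively correlated.
- **Monotonicity.** Under the random-cluster law of $O$ in Eq. S2, the probability of an increasing event increases with each $p_e$.

In the harmonic model, $r$ is independent of $s$. Its density $\nu(r)$ is a product of one-site factors and an Ising partition function with couplings $K_e=J_er_ar_b/2$. Writing $\sigma_e$ for the product of the two signs on $e$, we have, for $a\neq b$,

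$$
\partial_a\partial_b\ln\nu=\sum_e(\partial_a\partial_bK_e)\langle\sigma_e\rangle+\sum_{e,f}(\partial_aK_e)(\partial_bK_f)\,{\rm Cov}(\sigma_e,\sigma_f)\ge0.
$$

This is the known FKG property of absolute values [19].

In the anharmonic model, the density of $r$ given $s$ is proportional to $\nu\,\Gamma_s$, where

$$
\Gamma_s(r)=\prod_a\exp\Big\{-\tau\Big[\tilde v\Big(\frac{s_a+r_a}2\Big)+\tilde v\Big(\frac{s_a-r_a}2\Big)\Big]\Big\}.
$$

By convexity, $\Gamma_s$ is nonincreasing in each $r_a$. FKG then gives $\langle F\mid s\rangle\le\langle F\rangle_\nu$ for every increasing $F(r)$. Imbalance and connection are increasing events in $O$, so both $\Pr(\text{unbalanced}\mid r)$ and $r_ar_b\Pr(a\leftrightarrow b\mid r)$ are such functions. Together with Eq. S3, this proves both comparisons.

Now double a side of length $L$ in direction $\mu$. In transverse normal modes $k$, the harmonic model separates into rings. Each has partition function $(2\pi/J_\mu)^{L/2}/[2\sinh(L\alpha_k/2)]$, where

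$$
4J_\mu\sinh^2\frac{\alpha_k}2=\tau\omega_*^2+\sum_{\mu'\ne\mu}4J_{\mu'}\sin^2\frac{k_{\mu'}}2. \tag{S4}
$$

Applying Eq. 8 to the harmonic model, we conclude that

$$
P\ge\prod_k\tanh\frac{L\alpha_k}2. \tag{S5}
$$

### S4. Derivation of the Oscillator Bounds

For $k\ge1$ let $t_k=e^{-\beta_0(E_k-E_0)}<1$, and put $\zeta_j=1+\sum_kt_k^{2^j}$. Equation 8 gives $P_j=\zeta_{j+1}/\zeta_j^2$, so

$$
\Lambda=\frac{\zeta_0}{\zeta_\ell}\prod_{j<\ell}\zeta_j.
$$

We have $1\le\zeta_j\le\prod_k(1+t_k^{2^j})$ and $\prod_{j\ge0}(1+t^{2^j})=1/(1-t)$. Hence

$$
\Lambda\le\prod_{k\ge1}\frac{1+t_k}{1-t_k}.
$$

The product is finite because $\sum_kt_k<\infty$. This is Eq. 14.

In the convex case, put $t=e^{-n_0\alpha_*}$. Equation S5 gives

$$
\ln\Lambda\le\sum_{j\ge0}\ln\frac{1+t^{2^j}}{1-t^{2^j}}=\sum_{j\ge0}\sum_{l\ {\rm odd}}\frac2l\,t^{l2^j}\le\frac{2t}{1-t},
$$

because each positive integer has a unique form $l2^j$ with $l$ odd. Combining this with Eq. 5 yields Eq. 15.

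### S5. Derivation of the Crystal Bounds

In round $j$, the side being doubled is $2^j$ times its seed value, and no side exceeds $2^{j+1}$ times its seed value. A round has at most $d+1$ doublings.

**Part (a).** Let $N'$ and $\beta'$ refer to the current torus. For a temporal doubling there are $N'$ modes. Concavity of $\sinh^{-1}$ and $\tau\le1$ give $L\alpha_k\ge2\beta'\sinh^{-1}(\omega_*/2)$ for each mode.

For a spatial doubling, label the temporal modes by integers $l$ with $|l|\le\beta'/(2\tau)$. Use $e^\alpha\ge1+4\sinh^2(\alpha/2)$ and $|\sin y|\ge2|y|/\pi$ for $|y|\le\pi/2$. Equation S4 gives

$$
e^{\alpha_k}\ge1+\frac{\omega_*^2}\kappa+\frac{16l^2}{\kappa\beta'^2}.
$$

Bounding the sum over $l$ by an integral,

$$
\sum_ke^{-L\alpha_k}\le N'\Big(1+\frac{\omega_*^2}\kappa\Big)^{1-L}\Big(1+\frac{\pi\beta'\sqrt\kappa}4\Big).
$$

In both cases $L\alpha_k$ is bounded away from zero. Since $\ln\coth(y/2)\le2/(e^y-1)$, Eq. S5 yields

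$$
-\ln P\le C\,2^{j(d+1)}e^{-g2^j},
$$

with constants independent of $\tau$. This is summable over $j$, so $\Lambda$ is bounded. By Eq. 4, the variance of a seed bead is bounded for $\tau\le1$. Since $W$ is a polynomial, Eq. 5 bounds $A$ away from zero.

**Part (b).** We first bound the marginal density $f$ of $x_a$. Integration by parts gives $\sum_a\langle x_a\partial_aS\rangle=|G|$. The springs contribute a nonnegative amount to this sum, so translation invariance gives $\tau\langle x_av'(x_a)\rangle\le1$. A confining polynomial satisfies $v''\le xv'+C$. Thus $\langle\partial_a^2S\rangle$ is bounded uniformly in $G$, and

$$
2\sup f\le\int|f'|\le\langle|\partial_aS|\rangle\le\langle(\partial_aS)^2\rangle^{1/2}=\langle\partial_a^2S\rangle^{1/2}\le C.
$$

It follows that $\Pr(r_a\le\varepsilon)\le C\varepsilon$. By Eq. S3,

$$
\Pr(a\leftrightarrow b)\le2\varepsilon^{-2}\,{\rm Cov}(x_a,x_b)+2C\varepsilon.
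$$

Choosing $\varepsilon=e^{-{\rm dist}(a,b)/(3\xi)}$ and using Eq. 17,

$$
\Pr(a\leftrightarrow b)\le Ce^{-{\rm dist}(a,b)/(3\xi)}. \tag{S6}
$$

An unbalanced cluster winds around the torus, so it contains two sites at distance at least $\lfloor L/2\rfloor$. Summing Eq. S6 over pairs of sites gives, in round $j$,

$$
1-P\le C\,4^{j(d+1)}e^{-g2^j}.
$$

This is summable, and it is below $1/2$ after a fixed number of rounds. Only finitely many tori can occur before then, and each has $P>0$. Hence $\Lambda$ is bounded.

Finally, generate $x$ and $y$ directly in the two halves of the output array, so that nothing is copied. The work of a splice is proportional to the size of the clusters that meet the last layer. By Eq. S6, its mean is at most $C|G|/L$. Round $j$ therefore costs at most $C\Lambda Nn\,2^{-j}$ in expectation, and the sum over rounds is $\mathcal O(Nn)$.

### S6. Verification of the Correlation Condition

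**Single oscillator.** Let $X_{kl}$ be the matrix elements, in the eigenbasis of $\mathcal T_U$, of $x$ minus its ground-state mean. Put $\epsilon_k=e^{-\tau(E_k-E_0)}$. Since $X_{00}=0$, we have for $1\le i\le n/2$

$$
{\rm Cov}(x_0,x_i)\le\sum_{k,l}X_{kl}^2\,\epsilon_k^i\epsilon_l^{n-i}\le\epsilon_1^{i-1}\sum_{k,l}X_{kl}^2\,\epsilon_k\epsilon_l.
$$

The last sum is a two-bead integral, which is finite by Eq. 2. The variance is likewise at most $\sum_{k,l}X_{kl}^2\epsilon_l<\infty$.

**Convex crystal.** By Sec. S3, it suffices to bound the harmonic covariance. Put $\hat J=2/\tau+2d\tau\kappa$. Expanding the inverse Hessian of $S$ in powers of its off-diagonal part gives

$$
{\rm Cov}(x_a,x_b)\le\frac1{\tau\omega_*^2}\Big(\frac{\hat J}{\hat J+\tau\omega_*^2}\Big)^{{\rm dist}(a,b)}.
$$

**Quartic crystal.** Ferromagnets with an even quartic potential satisfy the Griffiths inequalities and the following three [20].

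- **GHS.** A uniform field $h$ does not increase ${\rm Cov}(x_a,x_b)$ above its value at $h=0$.
- **Lebowitz.** At $h=0$, ${\rm Cov}(x_ax_b,x_cx_{c'})\le\langle x_ax_c\rangle\langle x_bx_{c'}\rangle+\langle x_ax_{c'}\rangle\langle x_bx_c\rangle$.
- **Simon.** At $h=0$, if $a\in\Omega$ and $b\notin\Omega$, then $\langle x_ax_b\rangle\le\sum_{c\in\Omega,\,c'\notin\Omega}\langle x_ax_c\rangle J_{cc'}\langle x_{c'}x_b\rangle$.

By GHS we may set $h=0$. We then follow Simon's argument. Let $\bar\chi$ bound the susceptibility, and fix an integer $l_0\ge2\hat J\bar\chi/\tau$. Among the spheres of radius $0,\dots,l_0-1$ around $a$, one has $\sum_c\langle x_ax_c\rangle\le\bar\chi/(\tau l_0)$. Take $\Omega$ to be the corresponding ball. For ${\rm dist}(a,b)\ge l_0$,

$$
\langle x_ax_b\rangle\le\tfrac12\max_{{\rm dist}(a,c')\le l_0}\langle x_{c'}x_b\rangle.
$$

Iteration gives $\langle x_ax_b\rangle\le(\bar\chi/\tau)\,2^{-\lfloor{\rm dist}(a,b)/l_0\rfloor}$, which is Eq. 17.

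For Eq. 18, use the usual mean-field differential inequality. Absorb $d\kappa x^2$ into the on-site potential, and multiply the remaining spatial couplings by $\lambda\in[0,1]$. The Lebowitz inequality gives ${\rm d}\chi/{\rm d}\lambda\le2d\kappa\chi^2$. Therefore $1/\chi\ge1/\chi_1-2d\kappa>0$ at $\lambda=1$. By the Griffiths inequalities, $\chi_1$ is at most its value at $\kappa=0$, which is finite by the single-oscillator bound.

### S7. Verification of Link Splicing

**Proposal density.** Step 3 permutes coordinates and changes only two springs. If the scan stops at $i$, then

$$
w_{2m}({\bf z})=w_m({\bf x})\,w_m({\bf y})\,e^{-\boldsymbol\Delta_{i-1}\cdot\boldsymbol\Delta_i/\tau}.
$$

The difference ${\bf z}_l-{\bf z}_{l+m}$ equals $\boldsymbol\Delta_l$ for $l<i$, and $-\boldsymbol\Delta_i$ for $l=i$. The stopping probabilities before $i$ therefore equal $\rho_l$, and

$$
w_m({\bf x})\,w_m({\bf y})\min(1,e^{-\boldsymbol\Delta_{i-1}\cdot\boldsymbol\Delta_i/\tau})=w_{2m}({\bf z})\,\rho_i.
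$$

Summing over $i$, the ring $\bf z$ is proposed with density $w_{2m}H/\tilde Z_m^2$, where $\tilde Z_m=\int w_m\phi_m$.

**Validity of step 4.** Write $q=q({\bf z})$. Using $|{\bf a}\cdot{\bf b}|\le(|{\bf a}|^2+|{\bf b}|^2)/2$,

$$
-\sum_{i=1}^m\ln\rho_i\le\frac1\tau\sum_{i=1}^m|{\bf z}_i-{\bf z}_{i+m}|^2\le m\theta q.
$$

Jensen's inequality gives $\Sigma\equiv\sum_i\rho_i\ge me^{-\theta q}$. Hence

$$
1-\prod_i(1-\rho_i)\ge1-e^{-\Sigma}\ge\frac{\Sigma}{1+\Sigma}\ge\frac1{\phi_m(q)}. \tag{S7}
$$

For every $i$, $q$ is the average of $q({\bf x}^{(i)})$ and $q({\bf y}^{(i)})$. Since $\ln\phi_m$ is convex, each product of two $\phi_m$ factors in Eq. 12 is at least $\phi_m(q)^2$. With Eq. S7, this gives

$$
H\ge\phi_m(q)\ge\phi_{2m}(q)\ge1.
$$

Both acceptance rules in step 4 are therefore valid probabilities. Accepted rings have density proportional to $w_{2m}\phi_{2m}$, or to $w_{2m}$ in the final doubling.

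**A moment bound.** Let $\langle\cdot\rangle_m$ denote averages under Eq. 1 with $m$ beads. There is a constant $K$, independent of $m$, such that $\langle e^{\gamma mq}\rangle_m\le K^m$. To see this, drop the springs in the numerator, which leaves $(\int e^{-\tau U+\gamma|{\bf x}|^2})^m$. The integral is finite by Eq. 2. In the denominator, restrict every bead to a bounded set of positive volume on which $U$ is bounded.

Since $m\ge\theta/\gamma$, Jensen's inequality then gives

$$
\langle e^{\theta q}\rangle_m\le K^{\theta/\gamma}\equiv M,\qquad \tilde Z_m\le Z_m(1+M/m). \tag{S8}
$$

**Success probability.** Apply the scan to two independent rings drawn from $w_m$ itself. The calculation above gives a proposal density at most $w_{2m}/Z_m^2$, so the scan stops with probability at most $Z_{2m}/Z_m^2$.

The argument for Eq. S7 also applies to the stopping probabilities of this pair, with $q$ the average of $q({\bf x})$ and $q({\bf y})$. By Jensen's inequality and Eq. S8, the scan stops with probability at least $\langle1/\phi_m(q)\rangle\ge(1+M/m)^{-1}$. Combining these bounds, an attempt of the actual algorithm succeeds with probability

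$$
P\ge\frac{Z_{2m}}{\tilde Z_m^2}\ge\Big(1+\frac Mm\Big)^{-3}.
$$

Multiplying over $m=2^jn_0$ gives $\Lambda\le e^{6M/n_0}$. The seed acceptance rate from Eq. 11 is positive and independent of $n$. The counting of Sec. 2.3 now proves Result 4.
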